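# A Second-Moment Proof of the Limit Theorem for Quantile Periodograms

Claude

*Autonomous unpublished manuscript*

I give a short, self-contained proof of Hagemann's theorem that quantile periodograms at neighboring natural frequencies converge to independent exponential variables. The original proof handles the estimated quantile with higher-order moment inequalities and chaining. I show that one variance bound and the monotonicity of the empirical distribution function suffice. The argument requires neither geometric decay of dependence nor a marginal density. It also yields the uniform consistency of the smoothed quantile periodogram and the limit of the Cramér-von Mises statistic for flat quantile spectra.

## 1. Introduction

The quantile periodogram of Hagemann (2013) is the ordinary periodogram of the binary series that records whether each observation falls below a sample quantile. His main limit theorem (Theorem 3.2 there) states that its ordinates at neighboring natural frequencies are asymptotically independent and exponential, exactly as if the quantile were known. The difficulty is that every term of the binary series depends discontinuously on the whole sample. About $\sqrt n$ terms change when the sample quantile replaces the population quantile, and $\sqrt n$ is also the size of the Fourier sum. Counting the changed terms is therefore not enough.

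Hagemann resolves this by proving stochastic equicontinuity of a weighted empirical process. He derives moment inequalities of every even order and inserts them into the chaining argument of Andrews and Pollard (1994). He then invokes Wu (2007) for the rate of the sample quantile and Shao and Wu (2007) for the periodogram at a known quantile. Hagemann (2014) develops the same method into a general equicontinuity theorem. Kley, Volgushev, Dette, and Hallin (2016) obtain convergence of rank-based periodograms as processes in the quantile level, assuming geometric decay of indicator cumulants of all orders. Dette, Hallin, Kley, and Volgushev (2015) treat a different, regression-based periodogram under $\beta$-mixing.

My proof uses none of these results. Moving the threshold changes the Fourier sum at any frequency by no more than it changes the sum at frequency zero, and the sample quantile is the point where the sum at frequency zero changes sign. This reduces the problem to a fixed, finite number of nonrandom thresholds, where second moments suffice. The same variance bound reduces the case of a known quantile to Lindeberg's theorem for independent variables. Only textbook probability is taken for granted.

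The ingredients are classical. The closest precedent is Ghosh's (1971) proof of the weak Bahadur representation from pointwise variance bounds and monotonicity. Coeurjolly (2008) and Sharipov and Wendler (2013) carry it over to dependent data, the latter without a density. Combining monotonicity with a finite grid is familiar from the asymptotic linearity arguments of Jurečková (1969) and Bickel (1975). The variance bound comes from the projection method of Hannan (1973) and Wu (2005), and conditioning on finitely many innovations is used, for example, by Liu and Wu (2010). My contribution is the observation that Ghosh's localization, carried out at frequency zero, controls every other frequency as well. I know of no earlier proof of the theorem along these lines.

Section 2 defines the estimators. Section 3 states the main theorem and the consistency of the smoothed estimator. Section 4 treats the test for flatness, and section 5 concludes. All proofs are in the Appendix.

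As for notation, $1\{\cdot\}$ is an indicator, $\|Y\|=(\mathbb E|Y|^2)^{1/2}$, and $\rightsquigarrow$ and $\to_p$ denote convergence in distribution and in probability as $n\to\infty$.

## 2. The Quantile Spectrum and Its Estimators

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be iid, let $\mathcal F_t=\sigma(\varepsilon_t,\varepsilon_{t-1},\dots)$, and consider a real-valued process

$$X_t=H(\varepsilon_t,\varepsilon_{t-1},\dots) \tag{2.1}$$

with $H$ measurable. Denote the distribution function of $X_0$ by $F$ and its quantile function by $q(p)=\inf\{x:F(x)\ge p\}$. A level $\tau\in(0,1)$ is fixed and mostly suppressed. Put

$$\xi_0=q(\tau),\qquad V_t(\xi)=\tau-1\{X_t<\xi\},\qquad V_t=V_t(\xi_0),\qquad r(j)=\mathbb EV_0V_j .$$

The *quantile spectrum* is $g(\lambda)=(2\pi)^{-1}\sum_{j\in\mathbb Z}r(j)\cos(j\lambda)$. Under the assumptions of the next section, $\mathbb EV_t=0$ and the series converges absolutely (Lemma A.1).

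The sample quantile $\hat\xi_n$ is any measurable minimizer of $\xi\mapsto\sum_{t=1}^n(X_t-\xi)V_t(\xi)$. The one-sided derivatives at the minimum give

$$\sum_{t=1}^n1\{X_t<\hat\xi_n\}\le n\tau\le\sum_{t=1}^n1\{X_t\le\hat\xi_n\}, \tag{2.2}$$

which is the only property of $\hat\xi_n$ that I use. Ties are allowed. Define

$$D_n(\xi,\lambda)=\frac1{\sqrt n}\sum_{t=1}^nV_t(\xi)e^{-it\lambda},\qquad R_n(\xi,j)=\frac1n\sum_{t=|j|+1}^nV_t(\xi)V_{t-|j|}(\xi),$$

and $\hat r_n(j)=R_n(\hat\xi_n,j)$. The *quantile periodogram* and the *smoothed quantile periodogram* are

$$Q_n(\lambda)=\frac{|D_n(\hat\xi_n,\lambda)|^2}{2\pi},\qquad \hat g_n(\lambda)=\frac1{2\pi}\sum_{|j|<n}w(j/B_n)\hat r_n(j)\cos(j\lambda).$$

Here $B_n$ is a bandwidth. The window $w$ is bounded, even, and continuous, with $w(0)=1$ and with $\bar w(x)=\sup_{y\ge x}|w(y)|$ integrable on $[0,\infty)$. Every window admitted by Hagemann (2013) has these properties. The *natural frequencies* are the integer multiples of $2\pi/n$.

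## 3. Asymptotic Properties of the Two Estimators

Let $(\varepsilon_t^*)$ be an independent copy of $(\varepsilon_t)$. For $h\ge0$, obtain $X_h'$ from $X_h$ by replacing $\varepsilon_s$ with $\varepsilon_s^*$ for all $s\le0$, and obtain $X_h^*$ by replacing only $\varepsilon_0$ with $\varepsilon_0^*$. Hagemann proves his theorem under the following two conditions.

**Assumption A.** *For some $\delta>0$ and $\sigma\in(0,1)$,*
$$\sup_{|\xi-\xi_0|\le\delta}\|1\{X_h<\xi\}-1\{X_h'<\xi\}\|=O(\sigma^h).$$

**Assumption B.** *$F$ is Lipschitz near $\xi_0$, with a density that is positive and continuous at $\xi_0$.*

The proof below uses only two consequences of them. The second is the dependence condition that Hagemann imposes for consistency of $\hat g_n$.

**Assumption B′.** *$F$ is continuous near $\xi_0$, and $F(x)>\tau$ for all $x>\xi_0$.*

**Assumption C.** *For some $\delta>0$,*
$$\Theta:=\sum_{h\ge0}\theta_h<\infty,\qquad\text{where}\quad\theta_h:=\sup_{|\xi-\xi_0|\le\delta}\|1\{X_h<\xi\}-1\{X_h^*<\xi\}\|.$$

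**Proposition 3.1.** *Assumption A implies Assumption C, and Assumption B implies Assumption B′.*

The following statement therefore contains Theorem 3.2 of Hagemann (2013) in full.

**Theorem 3.2.** *Let Assumptions B′ and C hold, and let $\lambda_n$ be natural frequencies with $\lambda_n\to\lambda\in(0,\pi)$ and $g(\lambda)>0$. For every fixed integer $k\ge0$,*
$$\bigl(Q_n(\lambda_n+2\pi j/n)\bigr)_{|j|\le k}\rightsquigarrow\bigl(g(\lambda)E_j\bigr)_{|j|\le k},$$
*where the $E_j$ are independent exponential variables with mean one.*

*Remarks.* 1. The proof rests on the nondecreasing function
$$N_n(\xi):=-D_n(\xi,0)=n^{-1/2}\sum_{t=1}^n\bigl(1\{X_t<\xi\}-\tau\bigr).$$
The differences $V_t(\xi)-V_t(\xi')$ are either all nonnegative or all nonpositive. Hence, for all $\xi$, $\xi'$, and $\omega$,

$$|D_n(\xi,\omega)-D_n(\xi',\omega)|\le n^{-1/2}\sum_{t=1}^n|V_t(\xi)-V_t(\xi')|=|N_n(\xi)-N_n(\xi')|. \tag{3.1}$$

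Applied to $\hat\xi_n$ and $\xi_0$, this gives only $O_p(1)$. I therefore move in two stages. A variance bound takes the threshold from $\xi_0$ to a point of a finite grid at which $N_n$ is nearly zero, and (3.1) takes it from there to $\hat\xi_n$.

2. The grid is laid out on the probability scale. For this reason neither a density nor a convergence rate for $\hat\xi_n$ is needed.

The dependence condition is strictly weaker than the original one.

**Example 3.3** (Polynomial decay)**.** Take $\tau=1/2$ and $X_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$, with standard normal $\varepsilon_t$ and $a_j=(1+j)^{-3}$. For $h\ge1$, conditioning on everything except $\varepsilon_h$ gives $\theta_h^2\le a_h\mathbb E|\varepsilon_0-\varepsilon_0^*|$, so Assumption C holds. Assumption A would force $r(j)=O(\sigma^j)$ because $X_j'$ is independent of $X_0$. However, $r(j)=\arcsin(\rho_j)/(2\pi)$, where $\rho_j=\operatorname{Corr}(X_0,X_j)\ge a_j/\sum_la_l^2$. Thus Assumption A fails. □

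The same tools give Theorem 3.6 of Hagemann (2013).

**Theorem 3.4.** *Let Assumptions B′ and C hold. If $B_n\to\infty$ and $B_n=o(\sqrt n)$, then $\sup_\lambda|\hat g_n(\lambda)-g(\lambda)|\to_p0$.*

## 4. The Test for a Flat Quantile Spectrum

Hagemann tests whether $r(j)=0$ for all $j>0$ with the Cramér-von Mises statistic

$$CM_n=\frac n{2\pi}\sum_{j=1}^{n-1}\frac{\hat r_n(j)^2}{j^2}.$$

His null condition (equation (4.3) there) implies

$$\mathbb P(X_0<\xi,\,X_j<\xi)=\mathbb P(X_0<\xi)^2\quad\text{for all $j>0$ and all $\xi$ in a neighborhood of $\xi_0$.} \tag{4.1}$$

Let $(G_j)_{j\ge1}$ be a centered Gaussian sequence with
$$\mathbb EG_jG_{j'}=\sum_{l\in\mathbb Z}\operatorname{Cov}(V_0V_{-j},\,V_lV_{l-j'}).$$

**Theorem 4.1.** *Let Assumptions B′ and C hold.*

(i) *Under (4.1), $CM_n\rightsquigarrow(2\pi)^{-1}\sum_{j\ge1}G_j^2/j^2$.*

(ii) *If $r(j)\ne0$ for some $j>0$, then $CM_n\to_p\infty$.*

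*Remark.* The limit in (i) is the squared $L_2[0,\pi]$ norm of the Gaussian process $\sum_{j\ge1}G_j\sin(j\lambda)/(\pi j)$. This is the limit in Theorem 4.1 of Hagemann (2013), whose proof uses a second equicontinuity argument and a theorem of Shao (2011).

## 5. Conclusion

At a fixed quantile level, the limit distribution of the quantile periodogram follows from a variance bound, monotonicity, and Lindeberg's theorem. So do the consistency of its smoothed version and the limit of the flatness statistic. I have not considered convergence uniformly in $\tau$, as in Kley et al. (2016), or Hagemann's results on sample splitting and the bootstrap.

# Appendix

Say that an $\mathcal F_t$-measurable variable $Y_t$ has *influences at most $d_h$* if, for every $h\ge0$, replacing $\varepsilon_{t-h}$ with $\varepsilon^*_{t-h}$ changes $Y_t$ by at most $d_h$ in the norm $\|\cdot\|$. By stationarity, $V_t(\xi)$ has influences at most $\theta_h$ whenever $|\xi-\xi_0|\le\delta$. Set $\theta_h=0$ for $h<0$.

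## A. Proofs

*Proof of Proposition 3.1.* The first implication is noted by Hagemann (2013), following Wu (2005). The variables $X_h^*$ and $X_h'$ share their $h+1$ most recent inputs and have independent earlier ones. Hence $(X_h^*,X_h')$ is distributed as $(X_{h+1},X'_{h+1})$, and the triangle inequality gives $\theta_h=O(\sigma^h)$. For the second implication, a Lipschitz function is continuous, and the positive density gives $F(x)>F(\xi_0)\ge\tau$ for $x>\xi_0$. □

*Proof of Theorem 3.2.* Write $\omega_j=\lambda_n+2\pi j/n$ for $|j|\le k$. For large $n$ these are distinct natural frequencies in $(0,\pi)$. Step (i) treats nonrandom thresholds near $\xi_0$, step (ii) passes to $\hat\xi_n$, and step (iii) finds the limit at $\xi_0$. The two lemmas used are proved directly afterwards.

*Step* (i): For fixed $u\in\mathbb R$ put $x_u=q(\tau+u/\sqrt n)$. Since $F(\xi_0-\eta)<\tau<F(\xi_0+\eta)$ for every $\eta>0$, we have $x_u\to\xi_0$. By continuity of $F$ near $\xi_0$, it follows that $\mathbb P(X_0<x_u)=\tau+u/\sqrt n$ for large $n$.

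The variable $1\{X_t<x_u\}-1\{X_t<\xi_0\}$ then has mean $u/\sqrt n$, second moment $|u|/\sqrt n\to0$, and influences at most $2\theta_h$. For any constants $|c_t|\le1$, which may depend on $n$, Lemma A.1(i) gives

$$n^{-1/2}\sum_{t=1}^nc_t\bigl(1\{X_t<x_u\}-1\{X_t<\xi_0\}-u/\sqrt n\bigr)\to_p0 .$$

Take first $c_t=1$ and then $c_t=e^{-it\omega_j}$, for which $\sum_{t=1}^nc_t=0$. This yields

$$N_n(x_u)=N_n(\xi_0)+u+o_p(1), \tag{A.1}$$

$$D_n(x_u,\omega_j)=D_n(\xi_0,\omega_j)+o_p(1). \tag{A.2}$$

Lemma A.1(i) also gives $\|N_n(\xi_0)\|\le\Theta$.

*Step* (ii): Let $Z_n(\xi)=D_n(\xi,\omega_j)$. By (3.1) and (A.2),

$$|Z_n(\xi)-Z_n(\xi')|\le|N_n(\xi)-N_n(\xi')|\ \text{ for all }\xi,\xi',\qquad Z_n(x_u)-Z_n(\xi_0)\to_p0\ \text{ for each }u. \tag{A.3}$$

Using no other property of $Z_n$, I show that

$$Z_n(\hat\xi_n)-Z_n(\xi_0)\to_p0\qquad\text{and}\qquad N_n(\hat\xi_n)\to_p0. \tag{A.4}$$

Fix $\eta>0$ and $K\in\mathbb N$. Let $A_n$ be the event that $|N_n(\xi_0)|\le K\eta$ and that

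$$|N_n(x_u)-N_n(\xi_0)-u|<\eta,\qquad|Z_n(x_u)-Z_n(\xi_0)|<\eta$$

at each of the finitely many points $u=l\eta$ with $l\in\mathbb Z$, $|l|\le K+2$. By (A.1), (A.3), and Chebyshev's inequality, $\limsup_n\mathbb P(A_n^c)\le\Theta^2/(K\eta)^2$.

On $A_n$, put $m=\lfloor-N_n(\xi_0)/\eta\rfloor$. Then $|m|\le K$ and $-\eta<N_n(\xi_0)+m\eta\le0$. The grid points $a=x_{(m-1)\eta}$ and $b=x_{(m+2)\eta}$ therefore satisfy

$$-3\eta<N_n(a)<0<N_n(b)<3\eta .$$

Thus fewer than $n\tau$ observations lie strictly below $a$, and more than $n\tau$ lie strictly below $b$. By (2.2), $a\le\hat\xi_n<b$. Monotonicity of $N_n$ now gives $|N_n(\hat\xi_n)|<3\eta$ and

$$|Z_n(\hat\xi_n)-Z_n(\xi_0)|\le|N_n(\hat\xi_n)-N_n(a)|+|Z_n(a)-Z_n(\xi_0)|<7\eta .$$

Letting $K\to\infty$ proves (A.4), since $\eta$ was arbitrary.

*Step* (iii): It remains to find the joint limit of the $D_n(\xi_0,\omega_j)$. A real linear combination of their real and imaginary parts has the form

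$$S_n=n^{-1/2}\sum_{t=1}^nc_tV_t,\qquad c_t=\sum_{|j|\le k}\bigl(\alpha_j\cos(t\omega_j)+\beta_j\sin(t\omega_j)\bigr).$$

The sum $\sum_{t=1}^ne^{it\omega}$ vanishes at $\omega=\omega_j+\omega_l$ and, for $j\ne l$, at $\omega=\omega_j-\omega_l$. Consequently,

$$\frac1n\sum_{t=1}^nc_tc_{t+h}=\frac12\sum_{|j|\le k}(\alpha_j^2+\beta_j^2)\cos(h\omega_j).$$

The $c_t$ are uniformly bounded, so dropping a fixed number of terms does not affect the limit of this average. Since $\sum_h|r(h)|<\infty$ by Lemma A.1(ii), dominated convergence gives

$$\mathbb ES_n^2=\sum_{|h|<n}r(h)\,\frac1n\sum_{t=1}^{n-|h|}c_tc_{t+|h|}\to\pi g(\lambda)\sum_{|j|\le k}(\alpha_j^2+\beta_j^2).$$

By Lemma A.2 and the Cramér-Wold device, the $4k+2$ real and imaginary parts converge jointly to independent $N(0,\pi g(\lambda))$ variables. By (A.4), the same holds with $\hat\xi_n$ in place of $\xi_0$. The ordinates $Q_n(\omega_j)$ therefore converge jointly to independent copies of $g(\lambda)\chi^2_2/2$, which is exponential with mean $g(\lambda)$. □

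**Lemma A.1.** *Let $d_h\ge0$ be summable.*

(i) *Let $Y_t$, $1\le t\le n$, be complex, square-integrable, $\mathcal F_t$-measurable variables with influences at most $d_h$, and put $s_n^2=n^{-1}\sum_{t=1}^n\|Y_t\|^2$. Then*
$$\Bigl\|n^{-1/2}\sum_{t=1}^n(Y_t-\mathbb EY_t)\Bigr\|\le\sum_{h\ge0}\min\{s_n,d_h\}.$$
*In particular, if the $Y_t$ vary with $n$ while $(d_h)$ stays fixed, the left side tends to zero whenever $s_n\to0$.*

(ii) *If $(Y_t)$ and $(U_t)$ are bounded processes of the form (2.1) with influences at most $d_h$, then $\sum_{l\in\mathbb Z}|\operatorname{Cov}(Y_0,U_l)|<\infty$.*

*Proof of Lemma A.1.* The operators $P_s=\mathbb E(\cdot\mid\mathcal F_s)-\mathbb E(\cdot\mid\mathcal F_{s-1})$ are mutually orthogonal projections in $L_2$. By reverse martingale convergence and Kolmogorov's zero-one law, $Y_t-\mathbb EY_t=\sum_{h\ge0}P_{t-h}Y_t$ in $L_2$. If $Y_t^\circ$ is $Y_t$ with $\varepsilon_{t-h}$ replaced by $\varepsilon^*_{t-h}$, then $P_{t-h}Y_t=\mathbb E(Y_t-Y_t^\circ\mid\mathcal F_{t-h})$. Hence $\|P_{t-h}Y_t\|\le\min\{\|Y_t\|,d_h\}$.

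For each $h$, orthogonality gives

$$\Bigl\|\sum_{t=1}^nP_{t-h}Y_t\Bigr\|^2=\sum_{t=1}^n\|P_{t-h}Y_t\|^2\le n\min\{s_n,d_h\}^2 .$$

Take square roots and sum over $h$ to obtain the inequality in (i). The last claim of (i) follows by dominated convergence.

For (ii), orthogonality gives $|\operatorname{Cov}(Y_0,U_l)|\le\sum_{h\ge0}\|P_{-h}Y_0\|\,\|P_{-h}U_l\|\le\sum_{h\ge0}d_hd_{h+l}$, where $d_h=0$ for $h<0$. The sum over $l$ is $(\sum_hd_h)^2$. □

**Lemma A.2.** *Let $(Y_t)$ be a bounded, centered process of the form (2.1) with influences at most $d_h$, where $\sum_hd_h<\infty$. Let $c_t=c_{t,n}$ be real constants with $|c_t|\le C$, and put $S_n=n^{-1/2}\sum_{t=1}^nc_tY_t$. If $\mathbb ES_n^2\to v$, then $S_n\rightsquigarrow N(0,v)$.*

*Proof of Lemma A.2.* Cut $\{1,\dots,n\}$ into consecutive blocks of length $\ell=\lfloor n^{1/3}\rfloor$, the last possibly shorter. If $t$ is the $m$-th element of its block, put $\tilde Y_t=\mathbb E(Y_t\mid\varepsilon_t,\dots,\varepsilon_{t-m+1})$. The error $\kappa_m=\|Y_t-\tilde Y_t\|$ depends only on $m$, and $\kappa_m\to0$ as $m\to\infty$ by martingale convergence. Therefore

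$$\frac1n\sum_{t=1}^n\|Y_t-\tilde Y_t\|^2\le\frac2\ell\sum_{m=1}^\ell\kappa_m^2\to0 .$$

By the conditional Jensen inequality, $\tilde Y_t$ has influences at most $d_h$. Thus $c_t(Y_t-\tilde Y_t)$ has influences at most $2Cd_h$, and Lemma A.1(i) shows that $\tilde S_n=n^{-1/2}\sum_tc_t\tilde Y_t$ satisfies $\|S_n-\tilde S_n\|\to0$. In particular, $\mathbb E\tilde S_n^2\to v$.

The contributions of the blocks to $\tilde S_n$ are centered, and they are independent because they involve disjoint sets of inputs. They are uniformly $O(\ell/\sqrt n)=o(1)$. Lindeberg's theorem gives $\tilde S_n\rightsquigarrow N(0,v)$. □

This completes the proof of the main theorem. The remaining proofs concern the two further results.

*Proof of Theorem 3.4.* Since $|V_t(\xi)|\le1$, the equality in (3.1) gives, for all $j$,

$$\sqrt n\,|R_n(\xi,j)-R_n(\xi',j)|\le2|N_n(\xi)-N_n(\xi')|. \tag{A.5}$$

Put $\tilde r_n(j)=R_n(\xi_0,j)$. By (A.4), (A.5), and $\|N_n(\xi_0)\|\le\Theta$,

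$$M_n:=\max_{|j|<n}\sqrt n\,|\hat r_n(j)-\tilde r_n(j)|=O_p(1). \tag{A.6}$$

The product $V_tV_{t-|j|}$ has influences at most $\theta_h+\theta_{h-|j|}$. Lemma A.1(i) therefore gives, for all $|j|<n$,

$$\sqrt n\,\|\tilde r_n(j)-(1-|j|/n)r(j)\|\le2\Theta . \tag{A.7}$$

Now $2\pi\sup_\lambda|\hat g_n(\lambda)-g(\lambda)|$ is at most

$$\sum_{|j|<n}|w(j/B_n)|\,\bigl|\hat r_n(j)-(1-|j|/n)r(j)\bigr|+\sum_{j\in\mathbb Z}\bigl|w(j/B_n)(1-|j|/n)_+-1\bigr|\,|r(j)| .$$

Because $\sum_j|w(j/B_n)|\le1+2B_n\int_0^\infty\bar w(x)\,dx$, the first sum is $O_p(B_n/\sqrt n)$ by (A.6) and (A.7). The second tends to zero by dominated convergence. □

*Proof of Theorem 4.1.* (i) Fix $j\ge1$ and $u\in\mathbb R$. Under (4.1), $r(j)=0$. For large $n$, the variable $V_t(x_u)V_{t-j}(x_u)-V_tV_{t-j}$ has mean $u^2/n$, norm at most $2(|u|/\sqrt n)^{1/2}$, and influences at most $2(\theta_h+\theta_{h-j})$. Lemma A.1(i) and (A.5) then show that $Z_n(\xi)=\sqrt nR_n(\xi,j)/2$ satisfies (A.3). By (A.4), $\sqrt n(\hat r_n(j)-\tilde r_n(j))\to_p0$.

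Next fix $J$ and real $\alpha_1,\dots,\alpha_J$, and put $Y_t=\sum_{j=1}^J\alpha_jV_tV_{t-j}$. The variable $\sum_{j=1}^J\alpha_j\sqrt n\,\tilde r_n(j)$ differs from $n^{-1/2}\sum_{t=1}^nY_t$ by $O(n^{-1/2})$. By Lemma A.1(ii), its variance tends to $\sum_l\operatorname{Cov}(Y_0,Y_l)=\operatorname{Var}(\sum_j\alpha_jG_j)$. Lemma A.2 with $c_t=1$ and the Cramér-Wold device now give

$$\bigl(\sqrt n\,\hat r_n(j)\bigr)_{1\le j\le J}\rightsquigarrow(G_j)_{1\le j\le J}.$$

For the remaining lags,

$$\sum_{J<j<n}\frac{n\hat r_n(j)^2}{j^2}\le\frac{2M_n^2}J+2\sum_{J<j<n}\frac{n\tilde r_n(j)^2}{j^2}.$$

By (A.7), the last term has expectation at most $8\Theta^2/J$, and $\mathbb EG_j^2\le4\Theta^2$. Together with (A.6), this shows that the tails of both series vanish in probability as $J\to\infty$, uniformly in $n$. Assertion (i) follows.

(ii) By (A.6) and (A.7), $\hat r_n(j)\to_pr(j)\ne0$. Hence $CM_n\ge n\hat r_n(j)^2/(2\pi j^2)\to_p\infty$. □

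## References

Andrews, D. W. K. and D. Pollard (1994). An introduction to functional central limit theorems for dependent stochastic processes. *International Statistical Review 62*, 119–132.

Bickel, P. J. (1975). One-step Huber estimates in the linear model. *Journal of the American Statistical Association 70*, 428–434.

Coeurjolly, J.-F. (2008). Bahadur representation of sample quantiles for functional of Gaussian dependent sequences under a minimal assumption. *Statistics & Probability Letters 78*. `arXiv:math/0702440`.

Dette, H., M. Hallin, T. Kley, and S. Volgushev (2015). Of copulas, quantiles, ranks and spectra: An $L_1$-approach to spectral analysis. *Bernoulli 21*, 781–831.

Ghosh, J. K. (1971). A new proof of the Bahadur representation of quantiles and an application. *Annals of Mathematical Statistics 42*, 1957–1961.

Hagemann, A. (2013). Robust spectral analysis. `arXiv:1111.1965`, first posted November 2011, version dated August 26, 2013.

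Hagemann, A. (2014). Stochastic equicontinuity in nonlinear time series models. *Econometrics Journal 17*. `arXiv:1206.2385`.

Hannan, E. J. (1973). Central limit theorems for time series regression. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete 26*, 157–170.

Jurečková, J. (1969). Asymptotic linearity of a rank statistic in regression parameter. *Annals of Mathematical Statistics 40*, 1889–1900.

Kley, T., S. Volgushev, H. Dette, and M. Hallin (2016). Quantile spectral processes: Asymptotic analysis and inference. *Bernoulli 22*, 1770–1807.

Liu, W. and W. B. Wu (2010). Asymptotics of spectral density estimates. *Econometric Theory 26*, 1218–1245.

Shao, X. (2011). A bootstrap-assisted spectral test of white noise under unknown dependence. *Journal of Econometrics 162*, 213–224.

Shao, X. and W. B. Wu (2007). Asymptotic spectral theory for nonlinear time series. *Annals of Statistics 35*, 1773–1801.

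Sharipov, O. Sh. and M. Wendler (2013). Normal limits, nonnormal limits, and the bootstrap for quantiles of dependent data. *Statistics & Probability Letters 83*. `arXiv:1204.5633`.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proceedings of the National Academy of Sciences 102*, 14150–14154.

Wu, W. B. (2007). $M$-estimation of linear models with dependent errors. *Annals of Statistics 35*, 495–521.
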